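\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Network Independence on Every Graph]{Network Independence and the Exact Minimax Error of Distributed Subgradient Methods on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshevsky proved that a distributed subgradient method eventually matches its centralized counterpart under step-sizes $1/t^\beta$ with $\beta\in(1/2,1)$, and that this can fail at the optimal exponent $\beta=1/2$. We give a correction to the method that covers $\beta=1/2$, shortens the transient for every $\beta$, and uses no knowledge of the spectral gap.

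We then determine the best performance that any method can have on any given network. For every strongly connected graph and every number of steps $T$, the minimax error is exactly the value of an explicit semidefinite program. Within a factor of nine it equals $1/\sqrt T+\tau_T/T$, where $\tau_T$ is an invariant of the graph. On an undirected graph of diameter $\Delta$, the shortest possible transient is consequently of order $\Delta+\tau_\Delta^2$. This can be polynomially smaller than both the inverse spectral gap and the squared diameter.
\end{abstract}

\maketitle

\section{Introduction}

We study the problem of minimizing
\[ F(x)=\frac1n\sum_{i=1}^n f_i(x) \]
over a closed convex set $\Omega\subseteq\R^d$, when $f_i$ is accessible only to node $i$ of a strongly connected directed graph $G$ with $n\ge2$ nodes. In one \emph{step}, each node evaluates its own function and one subgradient at a point of its choice, may project once onto $\Omega$, and then sends a message to its out-neighbors. This is the standard model of \cite{O}.

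We write $j\to i$ for an edge, $\dist(j,i)$ for the length of a shortest path from $j$ to $i$, and $\Delta$ for the diameter. The first assumption below is in force throughout. The second applies whenever a mixing matrix is mentioned.

\begin{assumption}
Each $f_i:\R^d\to\R$ is convex and $L$-Lipschitz. The nodes start at $0\in\Omega$, and $F$ attains its minimum $F^*$ over $\Omega$ at a point $x^*$ with $\|x^*\|\le D$.
\end{assumption}

\begin{assumption}
The matrix $W$ is doubly stochastic, $W_{ij}>0$ only if $j=i$ or $j\to i$, and the second-largest singular value $\sigma$ of $W$ is less than one.
\end{assumption}

\subsection{The subgradient method}

Suppose one processor could compute a subgradient of $F$ in a single step. If it runs the projected subgradient method with step-sizes $\alpha(k)$, the weighted average of its iterates has error at most
\begin{equation}\label{eq:central}
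\frac{D^2+L^2\sum_k\alpha^2(k)}{2\sum_k\alpha(k)}.
\end{equation}
The best order is obtained when $\alpha(k)$ decays like $1/\sqrt k$. In high dimension, the best possible guarantee after $T$ subgradients is exactly $DL/\sqrt{T+1}$ \cite{DT2}.

A distributed method is \emph{asymptotically network independent} if it satisfies such a bound, up to an absolute constant, after a transient that may depend on $G$. It is then about $n$ times faster than a single node that evaluates the $n$ subgradients one after another.

\subsection{Convergence times of distributed subgradient methods}

Stack the local iterates and subgradients as the rows of $x(k)$ and $g(k)$. Olshevsky \cite{O} analyzed the following variant of the method of \cite{NO}:
\begin{equation}\label{eq:dsg}
x(k+1)=WP_\Omega[x(k)-\alpha(k)g(k)].
\end{equation}
His main theorem establishes asymptotic network independence for a class of square-summable step-sizes. For $\alpha(k)=(D/L)k^{-\beta}$ with $\beta\in(1/2,1)$, it gives error $O_\beta(DL/t^{1-\beta})$ after a transient of order $(1-\sigma)^{-1/(2\beta-1)}$. He also showed that Eq.~\eqref{eq:dsg} can fail to be network independent at $\beta=1/2$, and asked whether another algorithm in the standard model succeeds there.

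We answer this question and then a more demanding one: on a given graph, what is the smallest achievable error, and how long must the transient be?

\section{Related work}

The strongest earlier bounds come from methods with inner loops. Building on \cite{LLZ}, Scaman et al.\ \cite{Sc} reach error $\epsilon$ in time
\[ O\big((DL/\epsilon)^2+(1-\sigma)^{-1/2}DL/\epsilon\big) \]
when $W$ is symmetric. Exact averaging along a spanning tree replaces $(1-\sigma)^{-1/2}$ by $\Delta$. Kovalev et al.\ \cite{Ko} obtain the analogous result with $(1-\sigma)^{-1}$ for nonsymmetric and time-varying matrices. These methods are tuned to the network and the target accuracy, but their operations can be serialized into steps of the standard model. The bare existence of a network-independent $O(1/\sqrt T)$ rate should therefore be credited to them.

The matching lower bounds in \cite{Sc,Ko} adapt a construction from \cite{AS} to specially chosen networks, so they do not identify the complexity of a given graph. The diameter lower bound in \cite{Sc} does hold on every graph, but for a larger problem class in which only the Lipschitz constant of $F$ is controlled. Topology-specific bounds for stochastic gradient models appear in \cite{TR,Ty}. Recent work also treats smooth stochastic problems \cite{KAK}, and last iterates with network-dependent constants \cite{Wu}.

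Several of our tools have precedents. For symmetric $W$, our correction is a projected subgradient form of NIDS and exact diffusion \cite{LSY,YYZS}, which are known to shorten transients in smooth problems \cite{HP}. For general $W$ we add dynamic average consensus \cite{ZM}. Semidefinite performance estimation originates in \cite{DT1} and was applied to given decentralized algorithms in \cite{CH}. Drori and Taylor \cite{DrT} turn multipliers of orthogonality constraints into centralized methods, and we use the same principle; see also \cite{ZG}. Hiding a hard instance by a random rotation is standard in parallel lower bounds \cite{Ne,Wo}.

\subsection{Our contributions}

We begin with a correction to Eq.~\eqref{eq:dsg}. Fix a gain $\theta>0$ and a matrix $B\in\{W,I\}$. During an \emph{epoch} $k=s,\dots,t$, start from $S(s-1)=u(s-1)=0$ and iterate
\begin{equation}\label{eq:alg}
\begin{aligned}
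x(k)&=Wz(k),\\
S(k)&=S(k-1)+\alpha(k)z(k),\\
u(k)&=Bu(k-1)+\alpha(k)x(k),\\
z(k+1)&=P_\Omega\big[x(k)-\alpha(k)g(k)-\theta\alpha(k+1)\big(S(k)-u(k)\big)\big],
\end{aligned}
\end{equation}
where $g_i(k)\in\partial f_i(x_i(k))$. Setting $\theta=0$ would recover Eq.~\eqref{eq:dsg}. A node broadcasts two vectors per step if $B=W$, and one if $B=I$. As in \cite{O}, the output is
\[ x_\alpha=\frac1A\sum_{k=s}^t\alpha(k)\overline x(k),\qquad A=\sum_{k=s}^t\alpha(k), \]
where an overline denotes the average of the rows.

\begin{theorem}[Network Independence with $1/\sqrt t$ Step-Size]\label{thm:alg}
Let the step-sizes of an epoch be any positive numbers, with maximum $\alpha_{\max}$. Suppose the rows of $z(s)$ lie in $\Omega$, within distance $D$ of $x^*$.

\emph{(a)} If $B=W$ and $\sqrt\theta\,\alpha_{\max}\le1-\sigma$, then
\[ F(x_\alpha)-F^*\le\frac{D^2+L^2/\theta+L^2\sum_{k=s}^t\alpha^2(k)}{2A}. \]

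\emph{(b)} If $W$ is symmetric positive semidefinite, $B=I$ and $\theta=\alpha_{\max}^{-2}$, the same bound holds with $L^2\alpha_{\max}^2/(1-\sigma)$ in place of $L^2/\theta$.

In particular, let $\Omega$ have diameter at most $D$, and let $\alpha(k)=(D/L)k^{-\beta}$ with $\beta\in[1/2,1)$. Begin a new epoch at each power of two, and take $\theta=L^2/D^2$ in case \emph{(a)}. At time $t$, the output of the last completed epoch has error at most
\[ 6DL/t^{1-\beta}, \]
provided $t\ge4(1-\sigma)^{-1/\beta}$ in case \emph{(a)}, or $t\ge4(1-\sigma)^{-1/(2\beta)}$ in case \emph{(b)}.
\end{theorem}

This schedule uses neither $n$, nor $\sigma$, nor the horizon. Both transient exponents are smaller than $1/(2\beta-1)$ throughout $(1/2,1)$, and Section~\ref{sec:examples} shows that both are optimal at $\beta=1/2$. A symmetric $W$ can always be replaced by $(I+W)/2$ to meet the hypothesis of (b).

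\medskip

We turn to arbitrary methods. Call a pair $(i,t)$ a \emph{query}, and write
\[ (j,s)\prec(i,t)\quad\text{if}\quad s<t\ \text{ and }\ s+\dist(j,i)\le t. \]
This relation is transitive. A $T$-step method chooses each point $x_{i,t}$ as a function of the answers to the queries $p\prec(i,t)$. It may be randomized, it may know $G,T,D,L$, and its messages are unrestricted. Its output $\hat x$ may depend on all the answers, as $x_\alpha$ does. After $\Delta$ further steps of communication, every node can compute $\hat x$.

For $\Omega=\R^d$, define the minimax error
\[ \cE_T(G)=\sup_d\ \inf_{\text{methods}}\ \sup_{f_1,\dots,f_n}\ \frac{\mathbb E F(\hat x)-F^*}{DL}, \]
where the last supremum includes the choice of subgradient oracles.

Now consider vectors $v$ and $g_{i,t}$, for $1\le i\le n$ and $1\le t\le T+1$, in the unit ball of a Euclidean space. Put $h_i=g_{i,T+1}$ and
\[ \cS_{i,t}=\operatorname{span}\{g_p:p\prec(i,t)\}\ \ (t\le T),\qquad \cS=\operatorname{span}\{g_{j,s}:s\le T\}. \]
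Let $\val_T(G)$ be the maximum of $\frac1n\sum_i\min_{1\le t\le T+1}\ip{g_{i,t}}{v}$ subject to
\begin{equation}\label{eq:sdp}
g_{i,t}-h_i\perp\cS_{i,t}\ \ \text{for all $i$ and $t\le T$},\qquad\sum_ih_i\perp\cS.
\end{equation}
This is a semidefinite program in the Gram matrix of the $n(T+1)+1$ vectors.

\begin{theorem}[The Exact Minimax Error]\label{thm:exact}
For every strongly connected $G$ and every $T\ge1$,
\[ \cE_T(G)=\val_T(G). \]
This value is approached by deterministic methods whose query points and output are fixed linear combinations of the available subgradients.
\end{theorem}

To interpret this value, we need a graph invariant. A \emph{filtration} of $G$ is a family of orthogonal projections $P_{i,t}$, $t\in\mathbb Z$, on a finite-dimensional Euclidean space. They must equal $0$ for all small $t$ and $I$ for all large $t$, and satisfy
\[ P_{j,t}\preceq P_{i,t+1}\quad\text{whenever $j=i$ or $j\to i$}. \]
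One may think of the range of $P_{i,t}$ as the directions known to node $i$ at time $t$. The filtration has \emph{lag at most $T$} if $P_{j,t}\preceq P_{i,t+T}$ for all $i,j,t$. Define the arrival-time operators $H_i=\sum_tt(P_{i,t}-P_{i,t-1})$, and set
\[ \tau_T(G)=\sup\ \min_c\ \frac1n\sum_{i=1}^n\|H_iv-c\|, \]
where the supremum is over filtrations of lag at most $T$ and vectors $\|v\|\le1$. Every filtration has lag at most $\Delta$, so $\tau_T(G)$ is constant for $T\ge\Delta$. We call this constant $\tau(G)$.

In dimension one, a filtration is an integer function $\phi$ with $\phi_i\le\phi_j+1$ whenever $j\to i$. Thus $\tau$ is an operator-valued, first-moment version of the spread constant of \cite{ABS}, with operators compared in the spectral order of \cite{Ol}.

\begin{theorem}[The Optimal Rate on Every Graph]\label{thm:rate}
For every strongly connected $G$ and every $T\ge1$,
\begin{equation}\label{eq:rate}
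\max\left\{\frac1{\sqrt{T+1}},\ \frac{\tau_T(G)}{8T}\right\}\le\cE_T(G)\le\frac1{\sqrt{T+1}}+\frac{\tau_T(G)}{T+1}.
\end{equation}
The lower bound also holds when $\Omega$ is the ball of radius $D$. For an arbitrary closed convex $\Omega$, some $T$-step method returns a point of $\Omega$ with error at most
\begin{equation}\label{eq:constrained}
DL\,\frac{\sqrt{T+5}+2\tau_T(G)}{T}.
\end{equation}
\end{theorem}

The leading constant is therefore that of the centralized problem, and the network term is determined up to an absolute constant. For $\Omega=\R^d$, let $T^*(G)$ be the least $T_0\ge1$ with the following property: for every $T\ge T_0$ and every $d$, some $T$-step method leaves \emph{each node} with a point of worst-case expected error at most $2DL/\sqrt T$.

\begin{corollary}[The Optimal Transient]\label{cor:transient}
For every connected undirected graph, $T^*(G)=\Theta(\Delta+\tau(G)^2)$, with absolute constants.
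\end{corollary}

The methods behind Theorems~\ref{thm:exact} and~\ref{thm:rate} relay subgradients, so a message may contain $n$ vectors. Our last result shows that one vector nearly suffices on undirected graphs, and compares $\tau$ with more familiar quantities. For vectors $\phi_1,\dots,\phi_n$, put
\[ Q(\phi)=\frac1n\sum_i\|\phi_i-\overline\phi\|. \]
Let $\lambda(G)$ be the supremum of $Q(\phi)$ over Euclidean-valued $\phi$ with $\|\phi_i-\phi_j\|\le1$ on all edges. Let $\rho(G)$ be the supremum of $\min_c\frac1n\sum_i|\phi_i-c|$ over real $\phi$ with $\phi_i\le\phi_j+1$ whenever $j\to i$.

\begin{theorem}[One Vector per Message]\label{thm:short}
Every strongly connected graph has $\rho\le\tau$. If $G$ is undirected, then for every node $o$ and every symmetric $W$,
\begin{equation}\label{eq:compare}
\tau\le\lambda\le\min\left\{6\sqrt{\log n}\,\rho,\ \ \frac2n\sum_i\dist(o,i),\ \ \frac1{\sqrt{2(1-\sigma)}}\right\}.
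\end{equation}
Moreover, for every $T$ and every $\Omega$, a weighted form of Eq.~\eqref{eq:alg} that broadcasts one vector per step has error at most $DL(1/\sqrt T+2\lambda/T)$ after $T$ steps.
\end{theorem}

\subsection{Organization of this paper}

Sections~\ref{sec:alg} to~\ref{sec:short} prove the four theorems in order, with Corollary~\ref{cor:transient} proved in Section~\ref{sec:rate}. Section~\ref{sec:examples} works out examples, and Section~\ref{sec:concl} lists what remains open.

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

For $n\times d$ matrices we use the inner product $\ip ab=\frac1n\sum_i\ip{a_i}{b_i}$ and its norm. We write $a_\perp=a-\mathbf 1\overline a$, and identify $x^*$ with $\mathbf 1x^*$. Then $\|Wa_\perp\|\le\sigma\|a_\perp\|$ and $Q(a)\le\|a_\perp\|$.

Let $y(k)=S(k)-u(k)$. Since $W$ and $B$ preserve averages, $\overline y(k)=0$. With all sums over $k=s,\dots,t$, define
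\[ e(k)=\|z(k)-x^*\|^2-\|x(k)-x^*\|^2,\qquad R=2\sum_k\alpha(k)\ip{y(k-1)}{z(k)}. \]
Our first lemma isolates the terms by which the method differs from Eq.~\eqref{eq:central}.

\begin{lemma}\label{lem:basic}
We have
\[ 2A\big(F(x_\alpha)-F^*\big)\le D^2+L^2\sum_k\alpha^2(k)+2LQ(WS(t))-\theta R-\sum_ke(k). \]
\end{lemma}

\begin{proof}
Fix $k<t$. Abbreviate $x=x(k)$, $g=g(k)$, $\alpha=\alpha(k)$, $z^+=z(k+1)$ and $c=\theta\alpha(k+1)y(k)$. The optimality condition for the projection gives
\[ 2\ip{\alpha g+c}{z^+-x^*}\le\|x-x^*\|^2-\|z^+-x^*\|^2-\|x-z^+\|^2. \]
Add $2\alpha\ip g{x-z^+}\le\alpha^2L^2+\|x-z^+\|^2$ and use $\ip c{x^*}=0$ to obtain
\[ 2\alpha\ip g{x-x^*}+2\ip c{z^+}\le\|x-x^*\|^2-\|z^+-x^*\|^2+\alpha^2L^2. \]
For $k=t$, use instead $2\alpha\ip g{x-x^*}\le\|x-x^*\|^2+\alpha^2L^2$. Summing over the epoch,
\[ 2\sum_k\alpha(k)\ip{g(k)}{x(k)-x^*}+\theta R+\sum_ke(k)\le D^2+L^2\sum_k\alpha^2(k). \]

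The weighted time average of node $i$ is $\hat x_i=[WS(t)]_i/A$, and $x_\alpha$ is the mean of these points. By convexity,
\[ \frac An\sum_i\big(f_i(\hat x_i)-f_i(x^*)\big)\le\sum_k\alpha(k)\ip{g(k)}{x(k)-x^*}. \]
Finally, the Lipschitz property gives $F(x_\alpha)\le\frac1n\sum_if_i(\hat x_i)+LQ(WS(t))/A$.
\end{proof}

Only the disagreement between the \emph{time averages} enters this bound. The correction term is designed to pay for it.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
(a) Put $\delta(k)=\alpha(k)z_\perp(k)$. Then
\[ y(k-1)=S_\perp(k-1)-\sum_{l<k}W^{k-l}\delta(l). \]
Since $S_\perp$ is the running sum of $\delta$,
\begin{align*}
R&\ge\|S_\perp(t)\|^2-\sum_k\|\delta(k)\|^2-\sum_{l<k}\sigma^{k-l}\big(\|\delta(l)\|^2+\|\delta(k)\|^2\big)\\
&\ge\|S_\perp(t)\|^2-\frac{1+\sigma}{1-\sigma}\sum_k\alpha^2(k)\|z_\perp(k)\|^2.
\end{align*}
We also have $e(k)\ge(1-\sigma^2)\|z_\perp(k)\|^2$. The hypothesis $\theta\alpha_{\max}^2\le(1-\sigma)^2$ therefore gives $\theta R+\sum_ke(k)\ge\theta\|S_\perp(t)\|^2$. The last three terms of Lemma~\ref{lem:basic} total at most
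\[ 2L\|S_\perp(t)\|-\theta\|S_\perp(t)\|^2\le L^2/\theta. \]

(b) Let $M=I-W$ and $\|a\|_M^2=\ip a{Ma}$. Now $y=MS$, so
\[ R=\|S(t)\|_M^2-\sum_k\alpha^2(k)\|z(k)\|_M^2. \]
Because $0\preceq W\preceq I$, we have $e(k)=\ip{z(k)}{(I-W^2)z(k)}\ge\|z(k)\|_M^2$. Since $\theta\alpha^2(k)\le1$, it follows that
\begin{equation}\label{eq:gain}
\theta R+\sum_ke(k)\ge\theta\|S(t)\|_M^2.
\end{equation}
The right-hand side is at least $\theta(1-\sigma)\|S_\perp(t)\|^2$, and we conclude as in (a).

For the final assertion, the last completed epoch is $\{s,\dots,2s-1\}$ with $s>t/4$. On it,
\[ L^2\sum_k\alpha^2(k)\le D^2,\qquad A\ge\frac DL\,s(2s)^{-\beta}\ge\frac{D}{4L}\,t^{1-\beta}. \]
In case (a), the lower bound on $t$ ensures that $s^{-\beta}\le1-\sigma$, which is the hypothesis. In case (b), it ensures that $L^2\alpha_{\max}^2/(1-\sigma)\le D^2$. In both cases the error is at most $3D^2/(2A)\le6DL/t^{1-\beta}$.
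\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

By scaling, we take $D=L=1$ in this section and the next. The idea is that the multipliers of the constraints in Eq.~\eqref{eq:sdp} describe a method, while a feasible point describes a hard instance.

We use the following case of the minimax theorem \cite{Si}. If $\mathcal A$ is convex, $\mathcal X$ is compact and convex, both are finite-dimensional, and $\Phi$ is affine in each argument, then
\begin{equation}\label{eq:minimax}
\inf_{a\in\mathcal A}\max_{X\in\mathcal X}\Phi(a,X)=\max_{X\in\mathcal X}\inf_{a\in\mathcal A}\Phi(a,X).
\end{equation}

\begin{lemma}\label{lem:upper}
$\cE_T(G)\le\val_T(G)$.
\end{lemma}

\begin{proof}
Choose weights $w_{i,t}>0$ with $\sum_{t=1}^{T+1}w_{i,t}=1$ for each $i$, and real coefficients $K_{i,t,p}$ and $b_{j,s}$. Let $a=(w,K,b)$, and consider the method
\[ x_{i,t}=\frac1{w_{i,t}}\sum_{p\prec(i,t)}K_{i,t,p}\,g_p,\qquad\hat x=\sum_{j}\sum_{s\le T}b_{j,s}\,g_{j,s}, \]
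where $g_{i,t}$ is the subgradient returned at $x_{i,t}$.

For the analysis only, set $x_{i,T+1}=\hat x$ and pick $h_i=g_{i,T+1}\in\partial f_i(\hat x)$. For every $t\le T+1$, two subgradient inequalities give
\[ f_i(\hat x)-f_i(x^*)\le\ip{h_i}{\hat x-x_{i,t}}+\ip{g_{i,t}}{x_{i,t}-x^*}. \]
Put $v=-x^*$ and average with the weights $w_{i,t}/n$. We find that $F(\hat x)-F^*$ is at most
\begin{align*}
\Phi=\frac1n\sum_i\bigg[&\sum_j\sum_{s\le T}b_{j,s}\ip{h_i}{g_{j,s}}+\sum_{t\le T}\sum_{p\prec(i,t)}K_{i,t,p}\ip{g_{i,t}-h_i}{g_p}\\
&+\sum_{t\le T+1}w_{i,t}\ip{g_{i,t}}v\bigg].
\end{align*}
This expression is affine in $a$ and linear in the Gram matrix $X$ of the vectors $g_{i,t},v$. That matrix lies in the compact convex set $\mathcal X$ of positive semidefinite matrices with diagonal entries at most one. So the method has error at most $\max_X\Phi(a,X)$ in every dimension.

For fixed $X$, the infimum of $\Phi$ over $K$ and $b$ is $-\infty$ unless Eq.~\eqref{eq:sdp} holds. When it holds, the infimum over $w$ is $\frac1n\sum_i\min_t\ip{g_{i,t}}v$. Now apply Eq.~\eqref{eq:minimax}.
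\end{proof}

\begin{lemma}\label{lem:lower}
$\cE_T(G)\ge\val_T(G)$. The same lower bound holds when $\Omega$ is the unit ball.
\end{lemma}

\begin{proof}
Take an optimal solution of the program in $\R^N$, and put $a_i=\min_t\ip{g_{i,t}}v\in[-1,1]$. Fix $\delta\in(0,1)$ and $d>N$, and let $U:\R^N\to\R^d$ be a uniformly random linear isometry. Define
\[ f_{i,t}(x)=\max\Big\{-a_i,\ \ (1+\delta)\|x\|-3,\ \ \max_{s\le t}\big(\ip{Ug_{i,s}}x-s\delta\big)\Big\}, \]
and let $f_i=f_{i,T+1}$. The oracle returns the value and the gradient of the first maximal term, in the order listed and by increasing $s$.

These functions are convex and $(1+\delta)$-Lipschitz. At $x^*=-Uv$, which lies in the unit ball, every $f_i$ attains its minimum $-a_i$. Hence $F^*=-\val_T(G)$.

Fix a method and its random bits. Consider an auxiliary run in which query $(i,t)$ is answered using $f_{i,t}$ instead of $f_i$. By induction and the transitivity of $\prec$, the answer to a query $q$ depends on $U$ only through $Ug_q$ and the vectors $Ug_p$ with $p\prec q$. So in this run, $x_{i,t}$ is determined by the restriction of $U$ to $\cS_{i,t}$, and $\hat x$ by the restriction of $U$ to $\cS$.

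Condition on the restriction of $U$ to a subspace, and let $b$ be orthogonal to that subspace with $\|b\|\le2$. Then $Ub$ is uniform on a centered sphere in a space of dimension at least $d-N$. If $x$ is determined by the restriction, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\big(\|x\|\le6/\delta\ \text{ and }\ |\ip{Ub}x|\ge\delta\big)\le\frac{144}{\delta^4(d-N)}.
\end{equation}
For $s>t$ we have $\cS_{i,t}\subseteq\cS_{i,s}$ whenever $s\le T$, so Eq.~\eqref{eq:sdp} shows that $g_{i,s}-g_{i,t}\perp\cS_{i,t}$ for all $t<s\le T+1$. It also gives $\overline h\perp\cS$. Apply Eq.~\eqref{eq:cheb} to all the pairs $(b,x)=(g_{i,s}-g_{i,t},x_{i,t})$ and to $(\overline h,\hat x)$. With probability tending to one as $d\to\infty$, uniformly over methods, none of these events occurs. Assume that none does.

If $\|x_{i,t}\|>6/\delta$, the second term of $f_i$ exceeds all its linear terms at $x_{i,t}$. Otherwise, every linear term with index $s>t$ is strictly smaller than the one with index $t$. In both cases $f_i$ and $f_{i,t}$ give the same answer. By induction, the true run coincides with the auxiliary run.

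If $\|\hat x\|>6/\delta$, then $F(\hat x)>0$. Otherwise,
\[ F(\hat x)\ge\ip{U\overline h}{\hat x}-(T+1)\delta\ge-(T+2)\delta. \]
Thus the error is at least $\val_T(G)-(T+2)\delta$ with probability tending to one, and it is always nonnegative. Averaging over the random bits, some fixed $U$ forces an expected error at least as large as the average over $U$. Divide the functions by $1+\delta$, let $d\to\infty$, and then let $\delta\to0$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together prove Theorem~\ref{thm:exact}.

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

We pass in both directions between filtrations and feasible points of Eq.~\eqref{eq:sdp}. The following identity is immediate from the definition of $H_i$:
\begin{equation}\label{eq:H}
H_j-H_i=\sum_{t\in\mathbb Z}(P_{i,t}-P_{j,t}).
\end{equation}

\begin{lemma}\label{lem:tauupper}
$(T+1)\val_T(G)\le\sqrt{T+1}+\tau_T(G)$.
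\end{lemma}

\begin{proof}
Take a feasible point. Put $\cS_{i,T+1}=\cS$, and let $P_{i,t}$ be the projection onto $\cS_{i,t}$. Restricted to $\cS$, and extended by $0$ for $t\le1$ and by $I$ for $t\ge T+1$, these projections form a filtration of lag at most $T$.

For $m\in\{T,T+1\}$, the operator $\sum_{t=1}^mP_{i,t}$ equals $(m+1)I-H_i$ on $\cS$ and vanishes on $\cS^\perp$. Let $v_0$ be the projection of $v$ onto $\cS$. Since $\sum_ih_i\perp\cS$, every $c\in\cS$ satisfies
\[ \frac1n\sum_i\Big\langle\sum_{t=1}^mP_{i,t}h_i,\,v\Big\rangle=\frac1n\sum_i\ip{h_i}{c-H_iv_0}. \]
Choosing the best $c$ gives
\begin{equation}\label{eq:drift}
\frac1n\sum_i\Big\langle\sum_{t=1}^mP_{i,t}h_i,\,v\Big\rangle\le\tau_T(G)\max_i\|h_i\|.
\end{equation}

By Eq.~\eqref{eq:sdp}, we can write
\[ g_{i,t}=P_{i,t}h_i+e_{i,t},\qquad e_{i,t}=(I-P_{i,t})g_{i,t}. \]
For $t\le T$, the vector $e_{i,t}$ lies in $\cS_{i,t+1}\cap\cS_{i,t}^\perp$, while $e_{i,T+1}\perp\cS$. So for fixed $i$ these vectors are orthogonal, and their sum has norm at most $\sqrt{T+1}$. Bound the minimum over $t$ in the objective by the average over $t$, and apply Eq.~\eqref{eq:drift} with $m=T+1$.
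\end{proof}

For the converse, we superpose all time shifts of a filtration. This makes $\ip{g_{i,t}}v$ independent of $t$.

\begin{lemma}\label{lem:taulower}
$\val_T(G)\ge\tau_T(G)/(8T)$.
\end{lemma}

\begin{proof}
Fix a filtration of lag at most $T$ and a vector $\|v\|\le1$. Let $\mu=\min_c\frac1n\sum_i\|H_iv-c\|$. The optimality condition for $c$ provides vectors $b_i$ with
\[ \|b_i\|\le1,\qquad\sum_ib_i=0,\qquad-\frac1n\sum_i\ip{b_i}{H_iv}=\mu. \]

For $k\in\mathbb Z$, let $R_k=P_{1,k+3T}-P_{1,k-T}$. These are projections, only finitely many are nonzero, and $\sum_kR_k=4T\,I$. Put $t'=t$ for $t\le T$, and $t'=2T$ for $t=T+1$. Define
\begin{align*}
g_{i,t}&=\frac1{\sqrt{8T}}\bigoplus_k\big(P_{i,k+t'}R_kb_i,\ -P_{1,k+t'}R_kb_i\big),\\
\tilde v&=\frac1{\sqrt{8T}}\bigoplus_k\big(R_kv,\ R_kv\big).
\end{align*}
All these vectors have norm at most one.

We check feasibility. If $p\prec(i,t)$, the $k$-th block of $g_p$ lies in the range of $P_{i,k+t}\oplus P_{1,k+t}$. That projection annihilates the $k$-th block of $g_{i,t}-g_{i,T+1}$, which proves the first constraint. If $s\le T$, the lag bound places the $k$-th block of $g_{j,s}$ in the range of $P_{i,k+2T}\oplus P_{1,k+2T}$ for every $i$. Hence
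\[ \ip{g_{i,T+1}}{g_{j,s}}=\frac1{\sqrt{8T}}\Big\langle\bigoplus_k(R_kb_i,-R_kb_i),\ g_{j,s}\Big\rangle. \]
This sums to zero over $i$, which proves the second constraint.

Finally, both $P_{i,k+t'}$ and $P_{1,k+t'}$ lie between $P_{1,k-T}$ and $P_{1,k+3T}$. Their difference is therefore unchanged by multiplication by $R_k$ on either side. By Eq.~\eqref{eq:H},
\[ 8T\ip{g_{i,t}}{\tilde v}=\sum_k\ip{b_i}{(P_{i,k+t'}-P_{1,k+t'})v}=\ip{b_i}{(H_1-H_i)v}. \]
The right-hand side does not depend on $t$, and its average over $i$ is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $g_{i,t}$ to be the $t$-th standard basis vector of $\R^{T+1}$, and $v=\mathbf 1/\sqrt{T+1}$. This is feasible, so $\val_T(G)\ge1/\sqrt{T+1}$. Together with Theorem~\ref{thm:exact} and the last two lemmas, this proves Eq.~\eqref{eq:rate}. The statement about the ball follows from Lemma~\ref{lem:lower}.

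It remains to prove Eq.~\eqref{eq:constrained}. Let $r(x)=\|x-P_\Omega x\|$, a convex $1$-Lipschitz function. Since
\[ F(P_\Omega\hat x)-F^*\le(F+r)(\hat x)-(F+r)(x^*), \]
it suffices to bound the right-hand side and return $P_\Omega\hat x$.

Consider methods of the following form. Node $i$ forms a fixed linear combination $\xi_{i,t}$ of the vectors $g_p$ and $\nu_p$ with $p\prec(i,t)$. For a fixed $\kappa_{i,t}>0$, it moves from $\xi_{i,t}$ toward $P_\Omega\xi_{i,t}$ by the distance $\min\{\kappa_{i,t},r(\xi_{i,t})\}$. This is a proximal step on $r$, so the resulting point is
\[ x_{i,t}=\xi_{i,t}-\kappa_{i,t}\nu_{i,t},\qquad\nu_{i,t}\in\partial r(x_{i,t}). \]
The node then obtains $g_{i,t}\in\partial f_i(x_{i,t})$. The point $\hat x$ is a fixed linear combination of all the $g_p$ and $\nu_p$.

Put $q_{i,t}=g_{i,t}+\nu_{i,t}$ and $v=-x^*$, and pick $h_i\in\partial(f_i+r)(\hat x)$. As in Lemma~\ref{lem:upper}, now with uniform weights, the error is at most
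\[ \frac1n\sum_i\bigg[\ip{h_i}{\hat x}+\frac1T\sum_{t\le T}\Big(\ip{q_{i,t}-h_i}{\xi_{i,t}-\kappa_{i,t}\nu_{i,t}}+\ip{q_{i,t}}v\Big)\bigg]. \]
This is affine in the parameters of the method and linear in the Gram matrix. Redefine $\cS_{i,t}$ and $\cS$ to include the vectors $\nu_p$ along with the $g_p$. By Eq.~\eqref{eq:minimax}, the infimum of the worst-case error is at most the maximum of $\frac1{nT}\sum_{i,t}\ip{q_{i,t}}v$ over vectors with $\|g_p\|,\|\nu_p\|,\|v\|\le1$ and $\|h_i\|\le2$ such that
\[ q_{i,t}-h_i\perp\cS_{i,t},\qquad\ip{q_{i,t}-h_i}{\nu_{i,t}}\le0,\qquad\sum_ih_i\perp\cS. \]

Fix $(i,t)$, and let a prime denote projection onto $\cS_{i,t+1}\cap\cS_{i,t}^\perp$, where again $\cS_{i,T+1}=\cS$. The first two conditions give $q_{i,t}=P_{i,t}h_i+q'$ and $\ip{q'-h_i'}{\nu'}\le0$. Hence
\[ \|q'\|^2=\|g'\|^2+2\ip{q'}{\nu'}-\|\nu'\|^2\le1+2\ip{h_i'}{\nu'}-\|\nu'\|^2\le1+\|h_i'\|^2. \]
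As $t$ varies, these subspaces are orthogonal. The sum of the vectors $q'$ therefore has squared norm at most $T+\|h_i\|^2\le T+4$. By Eq.~\eqref{eq:drift} with $m=T$, the maximum is at most $(\sqrt{T+4}+2\tau_T(G))/T$. This is strictly below the bound in Eq.~\eqref{eq:constrained}, so some method satisfies that bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transient}]
Let $T\ge\max\{2\Delta,12\tau^2\}$. Optimize for $T-\Delta$ steps and spend the remaining $\Delta$ steps relaying the answers. By Eq.~\eqref{eq:rate}, the best achievable error is at most
\[ \sqrt{2/T}+2\tau/T\le(\sqrt2+1/\sqrt3)/\sqrt T<2/\sqrt T. \]
Thus $T^*=O(\Delta+\tau^2)$.

If $\tau^2\ge512\Delta$, then $T=\lceil\tau^2/512\rceil$ satisfies $\Delta\le T<\tau^2/256$. For this $T$ we have $\cE_T\ge\tau/(8T)>2/\sqrt T$, so $T^*>\tau^2/512$.

It remains to show that $T^*=\Omega(\Delta)$. If $2T<\Delta$, two nodes have disjoint balls of radius $T$, and one of these balls contains at most $n/2$ nodes. Let $f_j=0$ in that ball and $f_j(x)=|x-s|$ outside it, where $s\in\{-1,1\}$. After $T$ steps, the point held by the center of the ball does not depend on $s$. For one choice of $s$, its expected error is at least $1/2$, which exceeds $2/\sqrt T$ when $T>16$. So $T^*\ge\Delta/2$ whenever $\Delta\ge35$, and $T^*\ge1$ in any case.
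\end{proof}

\section{Proof of Theorem \ref{thm:short}}\label{sec:short}

We first choose edge weights. The argument is a first-moment version of the duality between fastest mixing and maximum variance unfolding \cite{SBXD}.

\begin{lemma}\label{lem:weights}
If $G$ is undirected, there is a probability vector $(p_{ij})$ on its edges such that every Euclidean-valued $\phi$ satisfies
\[ Q(\phi)^2\le\lambda^2\sum_{\{i,j\}}p_{ij}\|\phi_i-\phi_j\|^2. \]
\end{lemma}

\begin{proof}
Consider the vectors of squared edge lengths of all $\phi$ with $Q(\phi)\ge1$. They form a convex set. Indeed, $\sqrt\mu\,\phi\oplus\sqrt{1-\mu}\,\phi'$ realizes a convex combination, and its value of $Q$ is at least $\mu Q(\phi)+(1-\mu)Q(\phi')$.

By the definition of $\lambda$, this set misses the open convex set on which every coordinate is less than $\lambda^{-2}$. A separating functional must be nonnegative, and we normalize it to a probability vector $p$. The inequality follows by homogeneity.
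\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
A function $\phi$ admissible for $\rho$ is the average over $s\in[0,1)$ of the admissible integer functions $\lfloor\phi+s\rfloor$. Each of these defines a one-dimensional filtration. Since $\min_c\frac1n\sum_i|\phi_i-c|$ is convex in $\phi$, we get $\rho\le\tau$.

Now let $G$ be undirected. For adjacent nodes, Eq.~\eqref{eq:H} gives
\[ H_j-H_i+I=\sum_t(P_{i,t+1}-P_{j,t})\succeq0, \]
and the same holds with $i$ and $j$ exchanged. So $i\mapsto H_iv$ is admissible for $\lambda$, and $\tau\le\lambda$.

Let $\phi$ be admissible for $\lambda$. Then
\[ Q(\phi)\le\frac2n\sum_i\|\phi_i-\phi_o\|\le\frac2n\sum_i\dist(o,i), \]
and
\[ (1-\sigma)Q(\phi)^2\le\frac1{2n}\sum_{i,j}W_{ij}\|\phi_i-\phi_j\|^2\le\frac12. \]
Next let $\psi_i=\ip\xi{\phi_i}$ for a standard Gaussian vector $\xi$. Then $\mathbb EQ(\psi)=\sqrt{2/\pi}\,Q(\phi)$. On the other hand, $Q(\psi)\le2\rho\max|\psi_i-\psi_j|$, where the maximum is over edges, and this maximum has expectation at most $2\sqrt{\log n}$. Hence $Q(\phi)\le6\sqrt{\log n}\,\rho$, which completes Eq.~\eqref{eq:compare}.

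For the algorithm, set
\[ b=\lambda/\sqrt T,\qquad c_{ij}=bnp_{ij}/2,\qquad m_i=1+2\sum_jc_{ij}, \]
so that $\frac1n\sum_im_i=1+2b$. Let $W_{ij}=c_{ij}/m_i$ off the diagonal, and choose the diagonal so that each row sums to one. Run Eq.~\eqref{eq:alg} for one epoch of $T$ steps from $z(1)=0$, with $B=I$, a constant step-size $\alpha$, and $\theta=\alpha^{-2}$. Replace each $g_i$ by $g_i/m_i$.

We analyze this iteration in the inner product $\frac1n\sum_im_i\ip{a_i}{a_i'}$. In it, $M=I-W$ is self-adjoint, and
\[ \|a\|_M^2=\frac1n\sum_{\{i,j\}}c_{ij}\|a_i-a_j\|^2\le\|a\|^2. \]
So $0\preceq W\preceq I$, and $y=MS$ is orthogonal to $x^*$. The rescaled subgradients have norm at most $L$, and pairing them with a matrix gives the same value as the unweighted pairing with $g$. The proofs of Lemma~\ref{lem:basic} and Eq.~\eqref{eq:gain} therefore apply, with $D^2$ replaced by $(1+2b)D^2$.

By Lemma~\ref{lem:weights},
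\[ \|S(T)\|_M^2\ge\|WS(T)\|_M^2\ge\frac b{2\lambda^2}\,Q(WS(T))^2. \]
Maximizing over the value of $Q(WS(T))$ as before, we obtain
\[ F(x_\alpha)-F^*\le\frac{(1+2b)D^2+\alpha^2L^2(T+2\lambda^2/b)}{2\alpha T}. \]
For $\alpha=D/(L\sqrt T)$, the right-hand side equals $DL(1/\sqrt T+2\lambda/T)$.
\end{proof}

\section{How long is the transient? Some examples}\label{sec:examples}

We first show that the exponents in Theorem~\ref{thm:alg} cannot be improved at $\beta=1/2$. On the path, the lazy Metropolis matrix has $1-\sigma=\Theta(n^{-2})$, and $\phi_i=i$ gives $\tau\ge(n-1)/4$. By Eq.~\eqref{eq:rate}, no method reaches error $O(DL/\sqrt T)$ before time $\Omega(n^2)=\Omega((1-\sigma)^{-1})$. This recovers the bound of \cite{Sc}.

For general $W$, take the edges $j\to j+1$ together with $j\to i$ for all $i<j$. Digraphs with backward shortcuts serve a similar purpose in \cite{LHXY}. Put
\[ W_{j+1,j}=\frac{j(n-j)}{n^2},\qquad W_{ij}=\frac1{n^2}\quad(i<j). \]
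The off-diagonal entries of row $j$ and of column $j$ both sum to $(j(n+1-j)-1)/n^2\le1/2$. So we can complete $W$ to a doubly stochastic matrix with diagonal at least $1/2$. Then $\|2W-I\|\le1$, and every $a\in\R^n$ with mean zero satisfies, in the usual Euclidean norm,
\[ \|Wa\|^2\le\ip a{Wa}\le\|a\|^2-\frac1{2n^2}\sum_{i<j}(a_i-a_j)^2=\Big(1-\frac1{2n}\Big)\|a\|^2. \]
Thus $1-\sigma\ge1/(4n)$. However, $\phi_i=i$ is still admissible and $\Delta=n-1$. Every method therefore has a transient of length $\Omega(n^2)=\Omega((1-\sigma)^{-2})$.

On other graphs the spectral gap is a poor guide. The counterexample of \cite{O}, two cliques joined by a perfect matching, has diameter two. By Corollary~\ref{cor:transient} and Eq.~\eqref{eq:compare}, its optimal transient is $O(1)$. On the complete binary tree, the depth, signed according to the subtree of the root, shows that $\tau=\Theta(\log n)$. Hence $T^*=\Theta(\log^2n)$.

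Finally, attach a path of length $\lfloor\sqrt n\rfloor$ to a clique, for a total of $n$ nodes. The average distance from a node of the clique is $O(1)$, so $\tau=O(1)$ and $T^*=\Theta(\sqrt n)$. Here $\Delta^2=\Theta(n)$. Using the distance to the clique as a test vector shows that $(1-\sigma)^{-1}=\Omega(n)$ for every symmetric $W$. The earlier bounds, whether spectral or based on a spanning tree, give a transient of order at least $n$, which is the square of the true value.

\section{Conclusion}\label{sec:concl}

A single correction term restores network independence at the step-size $1/\sqrt t$, with the best possible dependence of the transient on the spectral gap. On an individual graph, the minimax error is the value of a semidefinite program, and its order is governed by $\tau_T(G)$.

Some questions remain. Our exactly optimal methods use long messages and knowledge of $G$. With one vector per message, we match the network term only within a factor $O(\sqrt{\log n})$, on undirected graphs and for $T\ge\Delta$. We do not know whether that factor can be removed. For general constraint sets, we have the leading constant and the order of the network term, but not the exact value. Our lower bounds also require high dimension, and the dependence on the graph in fixed dimension is open.

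\begin{thebibliography}{99}

\bibitem{O} A. Olshevsky. Asymptotic network independence and step-size for a distributed subgradient method. arXiv:2003.06739.

\bibitem{DT2} Y. Drori and M. Teboulle. An optimal variant of Kelley's cutting-plane method. \emph{Math. Program.} 160, 2016.

\bibitem{NO} A. Nedi\'c and A. Ozdaglar. Distributed subgradient methods for multi-agent optimization. \emph{IEEE Trans. Automat. Control} 54, 2009.

\bibitem{LLZ} G. Lan, S. Lee, and Y. Zhou. Communication-efficient algorithms for decentralized and stochastic optimization. \emph{Math. Program.} 180, 2020.

\bibitem{Sc} K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massouli\'e. Optimal algorithms for non-smooth distributed optimization in networks. arXiv:1806.00291.

\bibitem{Ko} D. Kovalev, E. Borodich, A. Gasnikov, and D. Feoktistov. Lower bounds and optimal algorithms for non-smooth convex decentralized optimization over time-varying networks. arXiv:2405.18031.

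\bibitem{AS} Y. Arjevani and O. Shamir. Communication complexity of distributed convex learning and optimization. \emph{NeurIPS}, 2015.

\bibitem{TR} A. Tyurin and P. Richt\'arik. On the optimal time complexities in decentralized stochastic asynchronous optimization. \emph{NeurIPS}, 2024.

\bibitem{Ty} A. Tyurin. Optimality in decentralized optimization under bandwidth constraints. arXiv:2603.20735.

\bibitem{KAK} N. Kluger, A. Attia, and T. Koren. Near-optimal decentralized stochastic convex optimization over networks. arXiv:2606.04757.

\bibitem{Wu} H. Wu, C. Yin, Y. Dai, and L. Wang. Optimal last-iterate rates for the projected decentralized stochastic subgradient method. arXiv:2611.11992.

\bibitem{LSY} Z. Li, W. Shi, and M. Yan. A decentralized proximal-gradient method with network independent step-sizes and separated convergence rates. arXiv:1704.07807.

\bibitem{YYZS} K. Yuan, B. Ying, X. Zhao, and A. H. Sayed. Exact diffusion for distributed optimization and learning, Part II: Convergence analysis. arXiv:1702.05142.

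\bibitem{HP} K. Huang and S. Pu. Improving the transient times for distributed stochastic gradient methods. arXiv:2105.04851.

\bibitem{ZM} M. Zhu and S. Mart\'inez. Discrete-time dynamic average consensus. \emph{Automatica} 46, 2010.

\bibitem{DT1} Y. Drori and M. Teboulle. Performance of first-order methods for smooth convex minimization: a novel approach. \emph{Math. Program.} 145, 2014.

\bibitem{CH} S. Colla and J. M. Hendrickx. Automatic performance estimation for decentralized optimization. arXiv:2203.05963.

\bibitem{DrT} Y. Drori and A. B. Taylor. Efficient first-order methods for convex minimization: a constructive approach. arXiv:1803.05676.

\bibitem{ZG} A. Zoll and B. Grimmer. A complete characterization of optimal subgradient methods for Lipschitz convex minimization. arXiv:2607.19240.

\bibitem{Ne} A. Nemirovski. On parallel complexity of nonsmooth convex optimization. \emph{J. Complexity} 10, 1994.

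\bibitem{Wo} B. Woodworth, J. Wang, A. Smith, B. McMahan, and N. Srebro. Graph oracle models, lower bounds, and gaps for parallel stochastic optimization. \emph{NeurIPS}, 2018.

\bibitem{ABS} N. Alon, R. Boppana, and J. Spencer. An asymptotic isoperimetric inequality. \emph{Geom. Funct. Anal.} 8, 1998.

\bibitem{Ol} M. P. Olson. The selfadjoint operators of a von Neumann algebra form a conditionally complete lattice. \emph{Proc. Amer. Math. Soc.} 28, 1971.

\bibitem{Si} M. Sion. On general minimax theorems. \emph{Pacific J. Math.} 8, 1958.

\bibitem{SBXD} J. Sun, S. Boyd, L. Xiao, and P. Diaconis. The fastest mixing Markov process on a graph and a connection to a maximum variance unfolding problem. \emph{SIAM Review} 48, 2006.

\bibitem{LHXY} L. Liang, X. Huang, R. Xin, and K. Yuan. Understanding the influence of digraphs on decentralized optimization: effective metrics, lower bound, and optimal algorithm. Preprint, 2023.

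\end{thebibliography}

\end{document}
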